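\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Coset Partitions of Special Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{coset partition} of a group is a decomposition of the group into finitely many, and at least two, cosets of subgroups. Herzog and Sch\"onheim conjectured in 1974 that two of these subgroups always have the same index. This is known for solvable groups and for almost simple groups. We prove it for $\SL_n(\Z)$, $n\ge3$, and more generally for the group generated by the elementary $n\times n$ matrices over any commutative ring. In these groups, disjoint cosets of proper subgroups with distinct indices have total density at most $55/56$. We deduce this from a theorem on finite groups that may have arbitrarily many nonabelian composition factors.
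\end{abstract}

\maketitle

\section{Introduction}

A \emph{coset partition} of a group $G$ is a disjoint union
\begin{equation}\label{partition}
G=g_1H_1\sqcup g_2H_2\sqcup\dots\sqcup g_kH_k ,\qquad k\ge2,
\end{equation}
where $H_1,\dots,H_k$ are subgroups of $G$. By a theorem of Korec--Zn\'am \cite{KZ}, the indices $[G:H_i]$ are finite and their reciprocals add up to $1$. For $G=\Z$ we are looking at a partition into arithmetic progressions, and a classical theorem of Mirsky--Newman and Davenport--Rado says that the largest modulus occurs at least twice. The following generalization was proposed in \cite{HS}.

\begin{conjecture}[Herzog--Sch\"onheim]\label{hsconj}
In every coset partition \eqref{partition} there are $i\ne j$ with $[G:H_i]=[G:H_j]$.
\end{conjecture}

Berger--Felzenbaum--Fraenkel \cite{BFF1,BFF2} proved the conjecture for finite nilpotent and pyramidal groups, and Sun \cite{Sun} proved it when the $H_i$ are subnormal. Ginosar--Schnabel \cite{GS} obtained it under conditions on the prime divisors of $|G|$, and Margolis--Schnabel \cite{MS} for $|G|<1440$. More recently, Garonzi--Margolis \cite{GM} settled the simple and symmetric groups, and Menon \cite{Menon} settled all solvable groups. Almost simple groups are treated in \cite{almost}, by means of a criterion for passing from $G/N$ to $G$ that involves the number of subgroup indices of $G/N$.

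In this paper we consider groups whose finite quotients can have any number of nonabelian composition factors. For a commutative ring $R$ with identity, let $E_n(R)$ be the subgroup of $\SL_n(R)$ generated by the elementary matrices $e_{ij}(a)$, where $i\ne j$ and $a\in R$.

\begin{theorem}\label{ringthm}
Let $R$ be a commutative ring and $n\ge3$. If finitely many pairwise disjoint cosets in $E_n(R)$ have distinct finite indices $m_1,\dots,m_k>1$, then
\[
\frac1{m_1}+\dots+\frac1{m_k}\le\frac{55}{56}\,.
\]
In particular, Conjecture \ref{hsconj} holds for $E_n(R)$.
\end{theorem}

There is no such gap in $\Z$, where the disjoint progressions $2^{i-1}+2^i\Z$, $1\le i\le k$, have total density $1-2^{-k}$.

For $n\ge3$ we have $E_n(R)=\SL_n(R)$ when $R$ is finite, when $R$ is the ring of integers of a number field \cite{BMS}, and when $R$ is a polynomial ring over $\Z$ or over a field \cite{Suslin}. This gives:

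\begin{corollary}
Conjecture \ref{hsconj} holds for $\SL_n(R)$, $n\ge3$, over each of these rings. In particular, it holds for $\SL_n(\Z)$.
\end{corollary}

Theorem \ref{ringthm} is derived (in Section \ref{ringsection}) from a statement about finite groups. From now on we fix $n\ge3$, and $q$ denotes a power of a prime $p$. We say that a finite group $L$ has \emph{type $q$} if $L$ is perfect and has a normal $p$-subgroup $O$ such that $L/O$ is a central extension of $\PSL_n(q)$.

\begin{theorem}\label{finitethm}
Let $G$ be a finite group with a subnormal series in which every factor has type $q$ for some $q$, which may depend on the factor. If pairwise disjoint cosets in $G$ have distinct indices $m_1,\dots,m_k>1$, then $\sum_i 1/m_i\le 55/56$.
\end{theorem}

The theorem applies, for example, to every finite group all of whose composition factors are among the groups $\PSL_n(q)$. This includes their direct products and iterated wreath products, with any repetitions.

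Like the arguments in \cite{GS,GM}, the proof bounds a sum of reciprocals of possible indices. That count alone is not enough here: for $n=3$ the integers allowed by our divisibility conditions have reciprocal sum greater than $1$. We therefore attach to each coset the set of types at which it is proper, and use the fact that these sets form an intersecting family (Section \ref{localsection}). The divisibility conditions are proved in Section \ref{indexsection}, the reciprocal sums are estimated in Section \ref{sumsection}, and the two ingredients are combined in Section \ref{proofsection}.

We do not settle Conjecture \ref{hsconj} for all groups. Section \ref{opensection} describes where the method stops.

\section{Local Indices of Disjoint Cosets}\label{localsection}

Let $G=G_0\trianglerighteq G_1\trianglerighteq\dots\trianglerighteq G_s=1$ be a subnormal series of a finite group. The \emph{local indices} of a subgroup $H$ are the numbers
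\[
\ell_j(H)=\bigl[\,G_{j-1}:(H\cap G_{j-1})\,G_j\,\bigr],\qquad 1\le j\le s .
\]
Thus $\ell_j(H)$ is the index of a subgroup of $G_{j-1}/G_j$. Factoring an index in this way is a standard device in the subject (see \cite{Sun,Menon}). The next lemma refines the observation of Korec--Zn\'am \cite{KZ} that disjoint cosets cannot have coprime indices.

\begin{lemma}\label{locallemma}
We have $[G:H]=\ell_1(H)\cdots\ell_s(H)$. If $gH$ and $g'H'$ are disjoint, then $\gcd(\ell_j(H),\ell_j(H'))>1$ for some $j$.
\end{lemma}

\begin{proof}
The image of $H\cap G_{j-1}$ in $G_{j-1}/G_j$ has order $|H\cap G_{j-1}|/|H\cap G_j|$. Multiplying over $j$ gives the first statement.

Now suppose that $\ell_j(H)$ and $\ell_j(H')$ are coprime for every $j$. We show by induction on $j$ that there are $x\in gH$ and $x'\in g'H'$ with $x^{-1}x'\in G_j$. For $j=0$ any choice works. Assume that $x^{-1}x'\in G_{j-1}$. The images of $H\cap G_{j-1}$ and $H'\cap G_{j-1}$ have coprime indices in $G_{j-1}/G_j$, so their product is the whole factor. Hence $x^{-1}x'\in hh'^{-1}G_j$ for some $h\in H\cap G_{j-1}$ and $h'\in H'\cap G_{j-1}$, and then $(xh)^{-1}(x'h')\in G_j$. The case $j=s$ says that the two cosets meet.
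\end{proof}

\section{Subgroup Indices in Groups of Type $q$}\label{indexsection}

We attach to each $q$ a finite set $D_q$ of positive integers. For $n=3$, let
\[
D_2=\{7,8\},\qquad D_3=\{13,27,144\},\qquad D_4=\{21,32,56,120\},
\]
and for $q\ge5$ let $D_q$ consist of $q^3$ and the indices of the maximal subgroups of $\PSL_3(q)$. For $n\ge4$, let $D_q$ consist of $q^{n-2}$ and the Gaussian binomial coefficients $\binom ni_q$ with $1\le i\le n/2$. We make one exception: for $n=4$ we put $D_2=\{8,15,28,35\}$. The goal of this section is the following result.

\begin{proposition}\label{indexprop}
Let $L$ have type $q$. Every prime divisor of $|L|$ divides $|\PSL_n(q)|$, and the index of every proper subgroup of $L$ is a multiple of an element of $D_q$.
\end{proposition}

We need some classical facts about linear groups. The \emph{center} and the \emph{axis} of a transvection $t$ are the image and the kernel of $t-1$. The classification of irreducible groups generated by transvections \cite{Wagner,ZS,Kantor} contains the following statement.

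\begin{theorem}[Wagner, Zalesskii--Serezhkin, Kantor]\label{transthm}
Let $n\ge4$, and let $N\le\SL_n(q)$ be irreducible and generated by transvections. Then, up to conjugacy in $\GL_n(q)$, one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item $N=\SL_n(q_0)$ for a subfield $\F_{q_0}$ of $\F_q$;
\item $N$ is defined over a subfield and preserves a nondegenerate alternating or Hermitian form over that subfield;
\item $p=2$ and $N$ consists of monomial matrices.
\end{enumerate}
\end{theorem}

In cases (b) and (c), the axis of a transvection in $N$ determines its center. In (b) the two are orthogonal complements. In (c) a transvection interchanges two coordinate lines and fixes the other basis vectors. These two lines are the only coordinate lines outside the axis, and the center is the intersection of their span with the axis.

\begin{lemma}\label{irredlemma}
If $n\ge4$ and $H$ is a proper irreducible subgroup of $\SL_n(q)$, then $q^{n-2}$ divides the index of $H$.
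\end{lemma}

\begin{proof}
Let $u$ be the largest power of $p$ dividing the index, and suppose that $u<q^{n-2}$. Choose a Sylow $p$-subgroup $U$ of $\SL_n(q)$ with $[U:U\cap H]=u$. It contains a group $T$ of order $q^{n-1}$ consisting of the identity and all transvections with a given axis. Then $|T\cap H|\ge q^{n-1}/u>q$. So $H$ contains two transvections with the same axis and different centers.

Let $N$ be the normal subgroup of $H$ generated by its transvections. By Clifford's theorem, $\F_q^n=Y_1\oplus\dots\oplus Y_c$, where the $Y_i$ are irreducible $N$-modules that are conjugate under $H$. In particular they are all nontrivial and have the same dimension $b$. A transvection in $N$ acts nontrivially on exactly one $Y_i$. Hence $b\ge2$ and the $Y_i$ are pairwise nonisomorphic, so $H$ permutes them.

If $c\ge2$, then $H\le\GL_b(q)\wr S_c$ with $b,c\le n/2$. The $p$-part of $c!$ is at most $q^{c-1}$, and so
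\[
u\ge q^{\,n(n-b)/2-(c-1)}\ge q^{\,n^2/4-n/2+1}\ge q^{n-2},
\]
a contradiction.

If $c=1$, then $N$ is irreducible, and our two transvections rule out cases (b) and (c) of Theorem \ref{transthm}. So we may take $N=\SL_n(q_0)$, where $q_0\le\sqrt q$ because $H$ is proper. The normalizer of $N$ in $\GL_n(q)$ preserves the $\F_{q_0}$-span of $N$, which is the full matrix algebra over $\F_{q_0}$. By the Skolem--Noether theorem, this normalizer is $\F_q^*\GL_n(q_0)$. Therefore
\[
u=(q/q_0)^{n(n-1)/2}\ge q^{n(n-1)/4}\ge q^{n-2},
\]
again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{indexprop}]
Write $S=\PSL_n(q)$. The group $L/O$ is a perfect central extension of $S$, and every prime dividing the order of the Schur multiplier of $S$ divides $|S|$. This proves the first statement. For the second, it is enough to consider a maximal subgroup $M$ of $L$.

Suppose first that $O\le M$. A maximal subgroup of a perfect group contains the center, so $[L:M]$ is the index of a maximal subgroup of $S$. For $n=3$ and $q\ge5$, this index lies in $D_q$ by definition. For the four small groups, the indices of the maximal subgroups are as follows \cite{Atlas}:
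\[
\begin{array}{llll}
\PSL_3(2): & 7,\ 8; & \PSL_3(3): & 13,\ 144,\ 234;\\
\PSL_3(4): & 21,\ 56,\ 120,\ 280;\qquad & \PSL_4(2): & 8,\ 15,\ 28,\ 35,\ 56.
\end{array}
\]
Each is a multiple of an element of $D_q$. In the remaining cases $n\ge4$, and we pass to the corresponding subgroup of $\SL_n(q)$. If it is reducible, its index is a multiple of some $\binom ni_q$ with $1\le i\le n/2$. If it is irreducible, Lemma \ref{irredlemma} applies.

Now suppose that $O\not\le M$, so that $MO=L$, and let $N=M\cap O$. The normalizer of $N$ contains $M$. Since $O$ is a $p$-group, it also contains an element of $O\setminus N$. Hence $N$ is normal in $L$. By the maximality of $M$, the group $O/N$ is a minimal normal subgroup of $L/N$, so it is elementary abelian of order $p^a=[L:M]$. The group $L/O$ acts on it by conjugation. The action is nontrivial, since otherwise $M$ would be normal with abelian quotient. Its kernel is therefore central, and $|S|$ divides $|\GL_a(p)|$.

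Let $n=3$ and $q=p^f\ne4$. By Zsigmondy's theorem \cite{Zsig}, there is a prime $r$ modulo which $p$ has order $3f$. This prime divides $|S|$, hence $|\GL_a(p)|$, and so $a\ge3f$. Thus $[L:M]$ is a multiple of $q^3\in D_q$.

In the other cases we use a nontrivial orbit of $L/O$ on $O/N$. It shows that $p^a$ exceeds the index of some maximal subgroup of $S$. By the first part of the proof, $p^a$ is a multiple of $32$ for $\PSL_3(4)$, of $8$ for $\PSL_4(2)$, and of $q^{n-2}$ otherwise.
\end{proof}

For a set $X$ of positive integers, write
\[
\mu(X)=\sum_{x\in X}\frac1x\,.
\]

\begin{lemma}\label{sizelemma}
\begin{enumerate}[{\rm (a)}]
\item If $n=3$ and $q\ge5$, or $n=4$ and $q\ge3$, then $\mu(D_q)\le q^{-2}+q^{-3}$.
\item If $n\ge5$, then $\mu(D_q)\le q^{3-n}/(q-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=3$ and $e=\gcd(3,q-1)$. The maximal subgroups of $\PSL_3(q)$ were found by Mitchell \cite{Mitchell} and Hartley \cite{Hartley}; see \cite[Tables 8.3 and 8.4]{BHR}. The parabolic ones have index $q^2+q+1$. The order of any other maximal subgroup is among the following numbers:
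\begin{itemize}
\item $6(q-1)^2/e$, \ $3(q^2+q+1)/e$, \ $q(q^2-1)$, \ $72$, \ $168$, \ $216$, \ $360$;
\item one number less than $q_0^8$ for each $q_0$ such that $q=q_0^r$ with $r$ prime (subfield subgroups);
\item one further number less than $q^4$ if $q$ is a square (unitary subgroups).
\end{itemize}
The subfield orders with $r\ge3$ add up to at most $q^3$. So the sum $\Omega$ of all these orders satisfies
\[
\Omega\le 2q^4+2q^3+9q^2+816,
\]
and the term $2q^4$ may be omitted if $q$ is not a square. It follows that $\Omega\le q(q^2-1)^2/e$. For $q=5,7,8,9$ this is checked by substitution. For $q\ge11$ the left side is at most $3q^4$ and the right side exceeds $3q^4$. Dividing by the order $q^3(q^2-1)(q^3-1)/e$ of the group, we get
\[
\mu(D_q)\le\frac1{q^3}+\frac1{q^2+q+1}+\frac{q+1}{q^2(q^2+q+1)}=\frac1{q^3}+\frac1{q^2}\,.
\]

For $n=4$, the two Gaussian binomial coefficients contribute
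\[
\frac{q^2+2q+2}{(q^2+1)(q^3+2q^2+2q+1)}\le\frac1{q^3}\,,
\]
which completes (a).

For (b), note that $\binom ni_q\ge q^{i(n-i)}$. The exponents $i(n-i)$ with $1\le i\le n/2$ are distinct and at least $n-1$. Hence $\mu(D_q)\le\sum_{j\ge n-2}q^{-j}$.
\end{proof}

\section{Sums of Reciprocal Indices}\label{sumsection}

For sets $X,Y$ of positive integers, let $XY=\{xy: x\in X,\ y\in Y\}$, so that $\mu(XY)\le\mu(X)\mu(Y)$. A few small primes divide the orders of many of the groups $\PSL_n(q)$, and we want to count each of them only once. Put
\[
B=\{2,3,7,13\}\ \text{ if } n=3,\qquad B=\{2,3,5,7\}\ \text{ if } n\ge4 .
\]
Let $\B$ be the set of positive integers all of whose prime factors lie in $B$. Then $\beta:=\mu(\B)$ equals $91/24$ if $n=3$ and $35/8$ if $n\ge4$.

Let $P_q$ be the set of positive integers all of whose prime factors divide $|\PSL_n(q)|$ and lie outside $B$. Then $\kappa_q:=\mu(P_q)$ is the product of $r/(r-1)$ over these primes $r$. Define
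\[
V_q=D_qP_q,\qquad \tau_q=\mu(V_q)\le\kappa_q\,\mu(D_q),\qquad \eta_q=\mu(V_q\setminus\B),
\]
and let
\[
\rho=\beta\prod_q(1+\eta_q),
\]
where the product runs over all prime powers.

\begin{proposition}\label{sumprop}
For every $n\ge3$ the following hold.
\begin{enumerate}[{\rm (a)}]
\item $\rho\le11/2$.
\item $\sum_{q\ge3}\tau_q\le1/2$.
\item $\tau_q\le0.17$, unless $q=2$ and $n\le4$. In that case $V_2=D_2\subset\B$ and $\tau_2\le15/56$.
\end{enumerate}
\end{proposition}

We first deal with the larger values of $q$ in the two smallest dimensions.

\begin{lemma}\label{taillemma}
If $n\in\{3,4\}$, then $\sum_{5\le q\le9}\tau_q<0.134$ and $\sum_{q\ge11}\tau_q<0.102$.
\end{lemma}

\begin{proof}
For $5\le q\le9$, the primes outside $B$ that divide $|\PSL_n(q)|$ are:
\[
\begin{array}{c|cccc}
 & q=5 & q=7 & q=8 & q=9\\ \hline
n=3 & 5,\,31 & 19 & 73 & 5\\
n=4 & 13,\,31 & 19 & 13,\,73 & 13,\,41
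\end{array}
\]
In each case $\kappa_q<1.3$. The four numbers $q^{-2}+q^{-3}$ add up to less than $0.103$, so Lemma \ref{sizelemma} gives the first bound.

Let $q\ge11$. For a prime $r\ge17$ we have $(r-1)\log r>45$, and hence
\[
\frac r{r-1}\le e^{1/(r-1)}\le r^{1/45}.
\]
If $n=3$, the product of the primes $r\ge17$ dividing $|\PSL_n(q)|$ is at most $q(q^2-1)(q^2+q+1)/6\le q^5$. If $n=4$, there is an extra factor $q^2+1$, and the product is at most $q^7$. Allowing for the primes below $17$ that lie outside $B$, we obtain
\[
\kappa_q\le\tfrac54\cdot\tfrac{11}{10}\,q^{1/9}\quad(n=3),\qquad
\kappa_q\le\tfrac{11}{10}\cdot\tfrac{13}{12}\,q^{7/45}\quad(n=4).
\]
Both bounds are at most $1.21\,q^{1/6}$ for $q\ge11$. Since $\mu(D_q)\le\frac{12}{11}q^{-2}$, it follows that $\tau_q\le1.32\,q^{-11/6}$.

A prime power $q\ge11$ has the form $6j\pm1$ with $j\ge2$, or $2^a$ with $a\ge4$, or $3^a$ with $a\ge3$. By convexity,
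\[
(6j-1)^{-11/6}+(6j+1)^{-11/6}\le\frac13\int_{6j-3}^{6j+3}x^{-11/6}\,dx .
\]
Therefore
\[
\sum_{q\ge11}q^{-11/6}\le\frac25\,9^{-5/6}+\frac{16^{-11/6}}{1-2^{-11/6}}+\frac{27^{-11/6}}{1-3^{-11/6}}<0.065+0.009+0.003,
\]
and $1.32\cdot0.077<0.102$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sumprop}]
The statement about $q=2$ and $n\le4$ is immediate, since $|\PSL_3(2)|=168$ and $|\PSL_4(2)|=20160$ lie in $\B$. For $n\ge4$, part (a) will follow from
\begin{equation}\label{etabound}
\sum_q\eta_q\le0.224,
\end{equation}
because $\frac{35}8e^{0.224}<5.48$. There are three cases.

Case 1: $n=3$. The prime divisors of $|\PSL_3(3)|$ are $2,3,13$, so $\eta_2=\eta_3=0$ and $\tau_3=\mu(D_3)<0.121$. Those of $|\PSL_3(4)|$ are $2,3,5,7$, so $\tau_4\le\frac54\mu(D_4)<0.132$. Together with Lemma \ref{taillemma}, this gives (b) and (c). Since $\eta_q\le\tau_q$, it also gives
\[
\rho\le\tfrac{91}{24}\cdot1.132\cdot e^{0.236}<5.44 .
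\]

Case 2: $n=4$. Here $\kappa_3=13/12$ and $\kappa_4=17/16$, so Lemma \ref{sizelemma} gives $\tau_3<0.161$ and $\tau_4<0.084$. With Lemma \ref{taillemma} we get (c) and $\sum_{q\ge3}\tau_q<0.481$, which proves (b). For $q=3,4,5,7,8,9$, the number $q^2$ lies in $V_q\cap\B$, so $\eta_q\le\tau_q-q^{-2}$. These six numbers $q^{-2}$ add up to more than $0.261$. As $\eta_2=0$, this proves \eqref{etabound}.

Case 3: $n\ge5$. Let $r_1<\dots<r_h$ be the primes outside $B$ that divide $|\PSL_n(q)|$. Then $r_i\ge9+2i$, and
\[
11^h\le q\prod_{i=2}^n(q^i-1)\le q^{n(n+1)/2}.
\]
Using $\bigl(\frac r{r-1}\bigr)^2\le\frac r{r-2}$ and $9\log11>21$, we find
\[
\kappa_q^2\le\prod_{i=1}^h\frac{9+2i}{7+2i}=1+\frac{2h}9\le1+\frac{n(n+1)\log q}{21}\,.
\]
By Lemma \ref{sizelemma},
\[
\tau_q\le t(n,q):=\frac{q^{3-n}}{q-1}\sqrt{1+\frac{n(n+1)\log q}{21}}\;.
\]
Note that $t(n+1,q)\le\frac{1.2}q\,t(n,q)$ for $n\ge5$.

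For $q\ge3$ we have $1+\frac{10}7\log q\le q$, so $t(5,q)\le q^{-3/2}/(q-1)$. Treating $q=3,4,5$ separately, we obtain
\[
\sum_{q\ge3}t(5,q)<0.097+0.042+0.023+\frac76\int_6^\infty x^{-5/2}\,dx<0.22 .
\]
Thus $\sum_{q\ge3}\tau_q$ is less than $0.22$ for $n=5$ and less than $0.09$ for $n\ge6$, and each term is less than $0.097$.

Let $q=2$. For $n=5,6$ we have $\kappa_2=31/30$. Hence
\[
\tau_2\le\tfrac{31}{30}\bigl(\tfrac18+\tfrac1{31}+\tfrac1{155}\bigr)<0.17\quad(n=5),\qquad
\tau_2\le\tfrac{31}{30}\cdot\tfrac18<0.13\quad(n=6).
\]
For $n\ge7$ we have $\tau_2\le t(7,2)<0.106$. This proves (b) and (c), and also \eqref{etabound} for $n\ge6$. For $n=5$, the number $q^3$ lies in $V_q\cap\B$ when $q=2,3,4$, so
\[
\sum_q\eta_q\le0.17+0.22-\tfrac18-\tfrac1{27}-\tfrac1{64}<0.213 . \qedhere
\]
\end{proof}

\section{Disjoint Cosets with Distinct Indices}\label{proofsection}

We can now prove Theorem \ref{finitethm}. Let $\M'$ be the set of finite products $\prod_q v_q$ with $v_q\in\{1\}\cup(V_q\setminus\B)$, and let $\M=\B\M'$. Then $\mu(\M)\le\beta\,\mu(\M')\le\rho$, and $\M$ contains $\B\prod_{q\in Q}V_q$ for every finite set $Q$ of prime powers.

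For a finite set $D$ of positive integers, let $\delta(D)$ be the natural density of the set of their multiples. If $D\subset\B$, inclusion-exclusion gives $\mu(D\B)=\delta(D)\,\beta$. Since $D\M=(D\B)\M'$, Proposition \ref{sumprop} yields
\begin{equation}\label{densitybound}
\mu(D\M)\le\tfrac{11}2\,\delta(D)\qquad\text{for } D\subset\B .
\end{equation}

\begin{proof}[Proof of Theorem \ref{finitethm}]
Let the cosets be $g_1H_1,\dots,g_kH_k$, and let $\N=\{m_1,\dots,m_k\}$. The indices are distinct, so we have to show that $\mu(\N)\le55/56$.

Let $w_q(i)$ be the product of the local indices of $H_i$ at the factors of type $q$, so that $m_i=\prod_qw_q(i)$. Call
\[
Q_i=\{q:\ w_q(i)>1\}
\]
the \emph{support} of the $i$th coset. It is nonempty, and any two supports intersect by Lemma \ref{locallemma}. If $q\in Q_i$, Proposition \ref{indexprop} shows that $w_q(i)$ is a multiple of an element of $D_q$ and that its prime factors divide $|\PSL_n(q)|$. Thus $w_q(i)\in V_q\B$. Consequently
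\begin{equation}\label{membership}
m_i\in\B\prod_{q\in Q_i}V_q,\qquad\text{and}\qquad m_i\in\M\prod_{q\in Q}V_q\quad\text{for every }Q\subseteq Q_i .
\end{equation}

Case 1: every support has at least two elements. The supports of size two are the edges of a graph in which any two edges meet, so they form a star or a triangle. By Proposition \ref{sumprop}, the sum of $\tau_q\tau_{q'}$ over the edges $\{q,q'\}$ is at most
\[
\tfrac{15}{56}\cdot\tfrac12,\qquad 0.17\bigl(\tfrac{15}{56}+\tfrac12\bigr),\qquad\text{or}\qquad 2\cdot\tfrac{15}{56}\cdot0.17+0.17^2 ,
\]
for a star centered at $2$, a star with another center, or a triangle, respectively. The largest of these numbers is $15/112$. By \eqref{membership}, the cosets with supports of size two contribute at most $\frac{35}8\cdot\frac{15}{112}<0.586$ to $\mu(\N)$. Those with larger supports contribute at most
\[
\mu(\M)\sum_{q<q'<q''}\tau_q\tau_{q'}\tau_{q''}\le\frac{11}2\left(\frac{15}{56}\cdot\frac{(1/2)^2}2+\frac{(1/2)^3}6\right)<0.299 .
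\]
Hence $\mu(\N)<0.885$.

Case 2: some support is $\{q\}$, where $q\ge3$ or $n\ge5$. Then every support contains $q$. So $\N\subseteq V_q\M$, and $\mu(\N)\le0.17\cdot\frac{11}2=0.935$.

Case 3: some support is $\{2\}$, and $n\le4$. Then every support contains $2$, so for all $j$ we have
\[
w_2(j)\in D_2\B\qquad\text{and}\qquad m_j\in w_2(j)\,\M .
\]
A coset whose support has a second element has index at least $7\cdot13$ if $n=3$, and at least $8\cdot9$ if $n=4$. Thus every coset of index less than $72$ has support $\{2\}$.

Suppose that some $m_i$ is $8$, $16$, $32$ or $64$. The local indices of $H_i$ are powers of $2$, and they equal $1$ at all factors not of type $2$. By Lemma \ref{locallemma}, $w_2(j)$ is even for every $j$. Therefore $\N\subseteq D\M$, where $D=\{8,14\}$ if $n=3$ and $D=\{8,28,30,70\}$ if $n=4$. The densities $\delta(D)$ are $5/28$ and $6/35$, respectively. By \eqref{densitybound},
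\[
\mu(\N)\le\frac{11}2\cdot\frac5{28}=\frac{55}{56}\,.
\]

If $n=3$ and some $m_i$ is $7$ or $49$, the same argument shows that every $w_2(j)$ is divisible by $7$. Then $\mu(\N)\le11/14$.

In the remaining situation, $\N$ is a subset of $D_2\M$ that avoids the elements $8,16,32,64$ of this set, and also avoids $7$ and $49$ if $n=3$. We have $\delta(D_2)=1/4$ for $n=3$ and $\delta(D_2)=3/14$ for $n=4$. So \eqref{densitybound} gives
\[
\mu(\N)\le\frac{11}8-\frac{15}{64}-\frac8{49}<0.978\qquad\text{or}\qquad\mu(\N)\le\frac{33}{28}-\frac{15}{64}<0.945,
\]
respectively. Both bounds are less than $55/56$.
\end{proof}

\section{Elementary Groups over Commutative Rings}\label{ringsection}

It remains to bring $E_n(R)$ within the scope of Theorem \ref{finitethm}. For an ideal $I$ of $R$, let $E_n(R,I)$ be the normal subgroup of $E_n(R)$ generated by the $e_{ij}(a)$ with $a\in I$. Let $\GL_n(R,I)$ be the kernel of $\GL_n(R)\to\GL_n(R/I)$. We use the standard commutator formula \cite{Vas}: if $R$ is commutative and $n\ge3$, then
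\begin{equation}\label{commutator}
[\,E_n(R),\GL_n(R,I)\,]=E_n(R,I).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ringthm}]
Let $N$ be a normal subgroup of finite index in $E_n(R)$ that lies in all the subgroups under consideration, and put $I=\{a\in R:\ e_{12}(a)\in N\}$. For distinct $i,j,l$ we have
\[
[e_{ij}(a),e_{jl}(b)]=e_{il}(ab).
\]
These relations show that $E_n(R)$ is perfect, that $I$ is an ideal, and that $E_n(R,I)\le N$. The additive group of $R/I$ embeds in $E_n(R)/N$, so $R/I$ is finite. Our cosets descend to disjoint cosets with the same indices in
\[
G=E_n(R)/E_n(R,I).
\]

By \eqref{commutator}, $G$ is a central extension of the finite group $E_n(R/I)=\SL_n(R/I)$. Since $G$ is perfect, it is finite by Schur's theorem. Write $R/I=A_1\times\dots\times A_s$ with each $A_j$ local. Let $G_j$ be the commutator subgroup of the preimage in $G$ of the perfect group
\[
\SL_n(A_{j+1})\times\dots\times\SL_n(A_s).
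\]
Then $G=G_0\trianglerighteq G_1\trianglerighteq\dots\trianglerighteq G_s=1$ is a series of perfect normal subgroups, and $L=G_{j-1}/G_j$ is a perfect central extension of $\SL_n(A_j)$.

We check that $L$ has type $q$, where $\F_q$ is the residue field of $A_j$. The map $\SL_n(A_j)\to\SL_n(q)$ is surjective, and its kernel is a $p$-group. The preimage of this kernel in $L$ is a central extension of a $p$-group. It is therefore the direct product of its Sylow $p$-subgroup $O$ and a central subgroup of $L$. So $O$ is normal in $L$, and $L/O$ is a perfect central extension of $\SL_n(q)$. In a perfect group the second center equals the center, so $L/O$ is a central extension of $\PSL_n(q)$.

Theorem \ref{finitethm} now gives $\sum_i1/m_i\le55/56$. In a coset partition the indices are finite and greater than $1$, and their reciprocals add up to $1$. So they cannot be distinct.
\end{proof}

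\section{Open Problems}\label{opensection}

Our argument depends on the convergence of $\sum_q\tau_q$. This fails for $n=2$, because $\PSL_2(q)$ has a subgroup of index $q+1$. Does Conjecture \ref{hsconj} hold for partitions of $\SL_2(\Z)$ into cosets of congruence subgroups? Products of alternating groups raise the same difficulty. Our argument also needs the factors of the series to be perfect, so it does not cover all subgroups of finite index in $\SL_n(\Z)$.

For solvable groups, divergent sums are handled in \cite{Menon} by a bound of Sun \cite[Theorem 3.1]{Sun}: in a finite solvable group $G$, a union of cosets with indices $m_1,\dots,m_k$ has at least $\delta(\{m_1,\dots,m_k\})\,|G|$ elements. This bound fails in every finite nonsolvable group. Indeed, by a theorem of Thompson \cite{Thompson}, such a group has nontrivial elements $x,y,z$ of pairwise coprime orders $a,b,c$ with $xyz=1$. The cosets $\langle x\rangle$, $x\langle y\rangle$, $\langle z\rangle$ meet pairwise in the three distinct points $x$, $xy$, $1$. Their union has $a+b+c-3$ elements, while the bound asks for $a+b+c-2$. It would be useful to know how large the failure can be.

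Finally, one can drop disjointness. For $n\ge7$, the proof of Proposition \ref{sumprop} gives $\sum_q\tau_q<0.106+0.036$. Every finite index greater than $1$ lies in some $V_q\M$, so the reciprocals of all these indices add up to less than $0.79$. Hence, in contrast to $\Z$, the group $E_n(R)$ with $n\ge7$ cannot even be \emph{covered} by finitely many cosets of proper subgroups with distinct finite indices. Is the same true of $\SL_3(\Z)$?

\end{document}
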